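\documentclass{amsart}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{Hankel Determinants for Lattice Paths by Multiplying Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 15A15}
\keywords{Hankel determinants, lattice paths, row reduction}

\begin{document}

\begin{abstract}
Let $H_n$ be the Hankel matrix of order $n$ for the nonnegative lattice
paths with steps $(1,1)$, $(1,-1)$, and $(\ell,0)$. Sulanke and Xin
evaluated $\det(H_n)$ for $\ell=1,2,3$. For $\ell=3$ they used five
continued fraction transformations to show that the determinants have
period 14. We derive all three evaluations from one observation: when the
rows of the Hankel matrix are read as power series, the shifted product of
two rows is a linear combination of rows. The period 14 then follows from
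the row reduction of a single 7 by 7 integer matrix.
\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $\ell$. Our paths are made of the steps $U=(1,1)$
and $D=(1,-1)$, each of weight 1, and the step $H=(\ell,0)$, of weight
$t$. Weights multiply along a path. Write $f_n$ for the total weight of
the paths from $(0,0)$ to $(n,0)$ that stay weakly above the $x$-axis.
Thus $t=0$ gives Dyck paths, $\ell=1$ gives Motzkin paths, and $\ell=2$
gives large Schr\"oder paths.

A nonempty path of this kind factors uniquely as $HP$ or as $UPDP'$, with
$P$ and $P'$ of the same kind. Hence $F(x)=\sum_{n\ge0}f_nx^n$ satisfies
$F=1+tx^\ell F+x^2F^2$. In terms of coefficients, $f_0=1$ and
\begin{equation}\label{rec}
 f_N=t\,f_{N-\ell}+\sum_{a+b=N-2}f_af_b \qquad (N\ge1),
\end{equation}
where terms of negative index are zero. For instance, $\ell=3$ and $t=1$
give
\begin{equation}\label{values}
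 (f_0,f_1,\ldots,f_{12})=(1,0,1,1,2,3,6,10,20,36,72,136,273).
\end{equation}

Let $H_n=(f_{i+j})_{0\le i,j<n}$, with $\det(H_0)=1$. We will give a short
proof of the three main results of Sulanke and Xin \cite{SX}.

\begin{proposition}\label{motzkin}
If $\ell=1$, then $\det(H_n)=1$ for every $t$ and every $n\ge0$.
\end{proposition}

\begin{proposition}\label{schroder}
If $\ell=2$, then $\det(H_n)=(1+t)^{\lfloor n^2/4\rfloor}$ for every $t$
and every $n\ge0$.
\end{proposition}

\begin{proposition}\label{fourteen}
If $\ell=3$ and $t=1$, then $\det(H_{n+14})=\det(H_n)$ for every $n\ge0$,
and
\[
 (\det(H_n))_{n=1}^{14}=(1,1,0,0,-1,-1,-1,-1,-1,0,0,1,1,1).
\]
\end{proposition}

In Section \ref{rows} we multiply rows of the Hankel matrix to obtain a
product formula for its determinants. Propositions \ref{motzkin} and
\ref{schroder} are the two smallest cases of this formula. In \cite{SX}
they are proved by nonintersecting paths and again by continued fractions.
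The Motzkin evaluation goes back to Viennot \cite{Viennot}; see also
Aigner \cite{Aigner} and, for the Schr\"oder numbers, Brualdi and Kirkland
\cite{BK}.

Proposition \ref{fourteen} is harder because some determinants vanish,
which rules out an ordinary $J$-fraction. The proof in \cite{SX} uses the
method of Gessel and Xin \cite{GX}, later developed in \cite{WXZ,WZ}. The
shortest version we know uses Han's Hankel continued fractions
\cite[Lemma 2.2]{Han}. In either version one proves a rule relating the
Hankel determinants of a series to those of its reciprocal, applies it
five times, finds four auxiliary algebraic series on the way, and checks
that the fifth step returns to $F$. The proof below needs neither that
rule nor those series.

Several of our ingredients have precedents. Multiplying rows by a common
power series is the idea of the product rule of \cite{GX}. A direct
approach to other quadratic generating functions is due to Chang, Hu, and
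Zhang \cite{CHZ}. Cigler \cite[Theorem 5.1]{Cigler} uses combinations of
rows with many initial zeros to show that certain Hankel determinants
vanish. Finally, passing over a whole period with one multiplication is
modelled on the classical link between periodic continued fractions and
the Pell--Abel equation; see \cite{Derevyagin}. Our contribution is Lemma
\ref{formula}, whose hypothesis can be read off from one finite matrix.
None of the cited results is used in the proofs.

In Section \ref{period} we prove Proposition \ref{fourteen}. The last
section, which is not needed for the main results, carries the argument
over to shifted Hankel matrices.

\section{Employing products of rows}\label{rows}

Identify row $i$ of the infinite matrix $(f_{i+j})_{i,j\ge0}$ with the
power series
\[
 R_i=f_i+f_{i+1}x+f_{i+2}x^2+\cdots .
\]
Thus $H_n$ lists the first $n$ coefficients of $R_0,\ldots,R_{n-1}$. The
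coefficients in a linear combination of rows will never depend on $x$.

\begin{lemma}\label{product}
For $i\ge\ell-1$ and $j\ge0$,
\begin{equation}\label{rowproduct}
 xR_iR_j=R_{i+j+1}-tR_{i+j+1-\ell}
 -\sum_{a=0}^{i-1}f_aR_{i+j-1-a}-\sum_{b=0}^{j-1}f_bR_{i+j-1-b}.
\end{equation}
In particular, $xR_iR_j$ is $R_{i+j+1}$ plus a linear combination of
earlier rows.
\end{lemma}

\begin{proof}
Fix $s\ge0$ and take $N=i+j+1+s$ in \eqref{rec}. Since $a+b\ge i+j-1$, no
term of the sum has both $a<i$ and $b<j$. The terms with $a<i$ and the
terms with $b<j$ give the coefficients of $x^s$ in the two sums of
\eqref{rowproduct}. The remaining terms have $a\ge i$ and $b\ge j$, and
give the coefficient of $x^s$ in $xR_iR_j$. The condition $i\ge\ell-1$
ensures that the index $i+j+1-\ell$ is nonnegative.
\end{proof}

\begin{lemma}\label{formula}
Let $m\ge\ell$. Suppose that some linear combination
\[
 Q=R_{m-1}+\sum_{i=\ell-1}^{m-2}c_iR_i
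\]
has the form $Q=cx^{m-1}+O(x^m)$. Then, for every $n\ge0$,
\[
 \det(H_{m+n})=c^n\det(H_m)\det(H_n).
\]
\end{lemma}

\begin{proof}
Write $xQ=x^mu$, where $u=u_0+u_1x+\cdots$ and $u_0=c$. By Lemma
\ref{product}, the series $x^muR_j=xQR_j$ is $R_{m+j}$ plus a linear
combination of earlier rows. So the determinant of $H_{m+n}$ is unchanged
when we replace $R_{m+j}$ by $x^muR_j$ for $j=n-1,\ldots,0$ in turn. Each
new row consists of $m$ zeros followed by the first $n$ coefficients of
$uR_j$. The new matrix is therefore
\[
 \begin{bmatrix}H_m&*\\0&H_nT\end{bmatrix},
 \qquad\text{where}\quad
 T=\begin{bmatrix}
 u_0&u_1&\cdots&u_{n-1}\\
 0&u_0&\cdots&u_{n-2}\\
 \vdots&&\ddots&\vdots\\
 0&0&\cdots&u_0
 \end{bmatrix},
\]
and $\det(T)=c^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{motzkin}]
Take $m=1$ and $Q=R_0=1+O(x)$. Since $\det(H_1)=1$, Lemma \ref{formula}
gives $\det(H_{n+1})=\det(H_n)$.
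\end{proof}

\begin{proof}[Proof of Proposition \ref{schroder}]
Here $(f_0,f_1,f_2)=(1,0,1+t)$, so $\det(H_0)=\det(H_1)=1$ and
$\det(H_2)=1+t$. Take $m=2$ and $Q=R_1=(1+t)x+O(x^2)$. Lemma \ref{formula}
gives $\det(H_{n+2})=(1+t)^{n+1}\det(H_n)$. The result follows by
induction, as $(n+2)^2/4=n^2/4+n+1$.
\end{proof}

\section{Periodicity fourteen and row reduction}\label{period}

\begin{proof}[Proof of Proposition \ref{fourteen}]
Using \eqref{values}, add to each row of $H_7$ a combination of earlier
rows, as follows:
\[
\begin{array}{l|rrrrrrr}
 R_0                       &1&0&1&1&2&3&6\\
 R_1                       &0&1&1&2&3&6&10\\
 R_2-R_1-R_0               &0&0&0&0&1&1&4\\
 R_3-R_2-R_1               &0&0&0&1&1&4&6\\
 R_4-R_3-R_2               &0&0&1&1&4&6&16\\
 R_5-R_4-3R_3+R_2+2R_1+R_0 &0&0&0&0&0&1&2\\
 R_6-2R_5-2R_4+4R_3        &0&0&0&0&0&0&1
\end{array}
\]
These operations preserve all leading principal minors. The minors of
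orders 1 and 2 equal 1, and those of orders 3 and 4 have a zero row.
Exchanging the third and fifth rows makes the matrix upper triangular with
unit diagonal, so the last three minors equal $-1$. Thus
\[
 (\det(H_n))_{n=1}^{7}=(1,1,0,0,-1,-1,-1).
\]
The last line of the table says that
\begin{equation}\label{Q}
 Q=R_6-2R_5-2R_4+4R_3=x^6+O(x^7).
\end{equation}
Since neither $R_0$ nor $R_1$ occurs in $Q$, Lemma \ref{formula} applies
with $m=7$ and $c=1$. It gives $\det(H_{n+7})=-\det(H_n)$ for every
$n\ge0$, and the proposition follows.
\end{proof}

The combination \eqref{Q} does not have to be guessed. As
$\det(H_6)\ne0$, it is the only way to clear the first six entries of
$R_6$ by earlier rows. The periodicity comes from the fact that this
elimination does not use the first two rows.

\section{The product formula for shifted Hankel determinants}

For $k\ge0$ let $H_n^k=(f_{i+j+k})_{0\le i,j<n}$. This matrix lists the
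first $n$ coefficients of $R_k,\ldots,R_{k+n-1}$.

\begin{proposition}\label{shifted}
Suppose that the combination $Q$ of Lemma \ref{formula} involves only rows
$R_i$ with $i\ge k$. Then, for every $n\ge0$,
\[
 \det(H^k_{m+n})=c^n\det(H^k_m)\det(H^k_n).
\]
\end{proposition}

\begin{proof}
Every row on the right of \eqref{rowproduct} has index at least
$\min(i,j)$. So for $j\ge k$ the series $xQR_j$ is $R_{m+j}$ plus a
combination of $R_k,\ldots,R_{m+j-1}$. The proof of Lemma \ref{formula}
now applies to $H^k_{m+n}$, with $j=k+n-1,\ldots,k$.
\end{proof}

We close by recovering two further results of \cite{SX}.

\medskip\noindent
{\bf Example 1:} {\sc Shifted Schr\"oder determinants.}
Let $\ell=2$, $k=1$, and $Q=R_1$. Here $\det(H^1_1)=0$ and
$\det(H^1_2)=-(1+t)^2$, so
\[
 \det(H^1_{n+2})=-(1+t)^{n+2}\det(H^1_n).
\]
Hence $\det(H^1_n)$ is $0$ for odd $n$ and $(-1)^{n/2}(1+t)^{n(n+2)/4}$
for even $n$.

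\medskip\noindent
{\bf Example 2:} {\sc Period fourteen for the shifts $k=1,2,3$.}
Let $\ell=3$ and $t=1$. The lowest row in \eqref{Q} is $R_3$, so
Proposition \ref{shifted} applies for $k\le3$. It remains to find
$\det(H_7^k)$.

Let $0\le j\le2$. For $i\ge3$ the lowest row on the right of
\eqref{rowproduct} is $R_j$, with coefficient $-f_{i-1}$. Since
$f_5-2f_4-2f_3+4f_2=1$, we obtain
\[
 xQR_j=R_{j+7}-R_j+(\text{a combination of }R_{j+1},\ldots,R_{j+6}).
\]
The left side is $O(x^7)$. So the last row of $H_7^{j+1}$ may be replaced
by $R_j$ without changing the determinant. Moving this row to the top is
an even permutation, whence $\det(H_7^{j+1})=\det(H_7^j)$. Therefore, for
$k=1,2,3$, we have $\det(H_7^k)=-1$ and
\[
 \det(H^k_{n+7})=-\det(H^k_n)\qquad(n\ge0).
\]

\begin{thebibliography}{99}

\bibitem{Aigner}
M.~Aigner, Motzkin numbers, {\it European J. Combin.} 19 (1998), 663--675.

\bibitem{BK}
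R.~A.~Brualdi and S.~Kirkland, Aztec diamonds and digraphs, and Hankel
determinants of Schr\"oder numbers, {\it J. Combin. Theory Ser. B} 94
(2005), 334--351.

\bibitem{CHZ}
X.-K.~Chang, X.-B.~Hu, and Y.-N.~Zhang, A direct method for evaluating
some nice Hankel determinants and proofs of several conjectures,
{\it Linear Algebra Appl.} 438 (2013), 2523--2541.

\bibitem{Cigler}
J.~Cigler, Some nice Hankel determinants, arXiv:1109.1449.

\bibitem{Derevyagin}
M.~Derevyagin, Inverse problems for periodic generalized Jacobi matrices,
arXiv:1011.5830.

\bibitem{GX}
I.~M.~Gessel and G.~Xin, The generating function of ternary trees and
continued fractions, {\it Electron. J. Combin.} 13 (2006), R53.

\bibitem{Han}
G.-N.~Han, Hankel continued fraction and its applications,
{\it Adv. Math.} 303 (2016), 295--321; arXiv:1406.1593.

\bibitem{SX}
R.~A.~Sulanke and G.~Xin, Hankel determinants for some common lattice
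paths, {\it Adv. in Appl. Math.} 40 (2008), 149--167; arXiv:math/0603195.

\bibitem{Viennot}
G.~Viennot, {\it Une th\'eorie combinatoire des polyn\^omes orthogonaux
g\'en\'eraux}, lecture notes, Universit\'e du Qu\'ebec \`a Montr\'eal,
1983.

\bibitem{WXZ}
Y.~Wang, G.~Xin, and M.~Zhai, Hankel determinants and shifted periodic
continued fractions, arXiv:1806.08927.

\bibitem{WZ}
Y.~Wang and Z.~Zhang, Hankel determinants for weighted lattice paths with
two horizontal steps, arXiv:2409.18609.

\end{thebibliography}

\end{document}
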